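\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\bD{\mathbf D}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\sC{\mathscr C}
\def\sE{\mathscr E}
\def\sF{\mathscr F}
\def\sG{\mathscr G}
\def\sL{\mathscr L}
\def\sW{\mathscr W}
\def\sX{\mathscr X}
\def\cH{\mathcal H}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regular subspaces of multidimensional Brownian motion]{On subordination and the regular subspaces of multidimensional Brownian motion}
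\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize all regular Dirichlet subspaces of Brownian motion on an arbitrary open subset of $\bR^n$. Fang, Fukushima and Ying did this for $n=1$ by means of scale functions, and the problem has remained open for $n\geq2$. We prove that the regular subspaces are exactly the closures of the spaces of continuous, compactly supported functions whose gradient is bounded by a multiple of one scalar function $\rho$, where $\rho\,|dx|$ is a non-degenerate length element. Combined with the description of domination by killing, this determines all regular Dirichlet forms subordinate to Brownian motion, with no ideal condition on their domains. It also represents the diffusion of each regular subspace as a limit of diffusions in isotropic media. As a further application, we characterize the regular subspaces of isotropic $\alpha$-stable processes, and we show that for $n\geq2$ proper ones exist for every $\alpha\in(0,2)$.
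\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\bR^n$ be a non-empty open set, possibly the whole space. Up to a factor $1/2$, the Dirichlet form of absorbing Brownian motion on $\Omega$ is
\[
\bD(f,g)=\int_\Omega\nabla f\cdot\nabla g\,dx,\quad f,g\in H^1_0(\Omega).
\]
By Ouhabaz's criterion \cite{O96}, the semigroup of a Dirichlet form $(\sE',\sF')$ is dominated by the heat semigroup exactly when two conditions hold. The first is \emph{subordination}:
\begin{equation}\label{eq:sub}
\sF'\subset H^1_0(\Omega),\qquad \sE'(f,g)\geq\bD(f,g)\quad\text{for all non-negative }f,g\in\sF'.
\end{equation}
The second is that $\sF'$ is an order ideal in $H^1_0(\Omega)$. Completing earlier work of Ying \cite{Y96}, Li and Ying \cite{LY24} showed, for general quasi-regular forms, that the two conditions together amount to killing the process. Under \eqref{eq:sub} alone, killing is no longer the only possibility. Even if $\sE'$ is regular, the closure of $\sF'$ may be a proper subspace of $H^1_0(\Omega)$ on which $\bD$ is again a regular Dirichlet form. Subspaces with this last property are called \emph{regular subspaces}. Each of them carries its own symmetric diffusion on $\Omega$.

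For $n=1$, Fang, Fukushima and Ying \cite{FFY05} proved that the regular subspaces correspond to the strictly increasing scale functions $s$ with $ds=1_G\,dx$. The theory has been extended to all symmetric one-dimensional diffusions; see \cite{LSY20}. Qian, Ying and Zheng \cite{QYZ} proved that the symmetric $\alpha$-stable process on the line has proper regular subspaces if and only if $\alpha\geq1$, and they characterized them for $\alpha>1$. For $n\geq2$, examples have been built from products and skew products \cite{LY15,LY16}. The characterization of all regular subspaces of multidimensional Brownian motion is recorded as an open problem in the introductions of \cite{LY17} and \cite{QYZ}. The first of these papers traces the difficulty to the lack of a substitute for the scale function.

The purpose of this paper is to solve this problem. Call a non-negative $\rho\in L^2_{\mathrm{loc}}(\Omega)$ a \emph{scale density} if the distance defined by the length element $\rho\,|dx|$ is positive between distinct points (Definition~\ref{def:scale}). On an interval, this says that $\int\rho\,dx$ is strictly increasing. Our main result, Theorem~\ref{thm:main}, states that \emph{in every dimension, the regular subspaces of $H^1_0(\Omega)$ are exactly the spaces}
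\begin{equation}\label{eq:main}
\sF_\rho=\overline{\big\{f\in H^1(\Omega)\cap C_c(\Omega):\ |\nabla f|\leq c\rho\text{ a.e. for some constant }c\big\}}^{\,H^1},
\end{equation}
\emph{where $\rho$ is a scale density.}

It is not evident that a scalar function can suffice. A regular subspace may restrict the direction of the gradient, and it may impose conditions on sets of measure zero (Example~\ref{ex:three}). If a sequence $g=(g_i)$ spans a dense subspace of $\sF$, the natural candidate is $\rho=(\sum_i|\nabla g_i|^2)^{1/2}$, but in general $\sF_\rho$ is then too large. For instance, if some $g_i$ agrees with a coordinate function on a ball, then $\sF_\rho$ contains every smooth function supported in that ball. We show that the candidate is nevertheless correct for a Baire generic sequence $g$ in $\sF$. As in dimension one, $\rho$ is not unique.

Several consequences follow. The regular forms satisfying \eqref{eq:sub} are given by a scale density and a killing measure (Corollary~\ref{cor:sub}). Membership in a regular subspace is a kind of absolute continuity with respect to $\rho$, and every regular subspace is the $H^1$-closure of a weighted Sobolev space (Theorem~\ref{thm:weight}). Its diffusion is therefore a limit of uniformly elliptic isotropic diffusions (Corollary~\ref{cor:approx}). This gives, for Brownian motion, an answer to the question in \cite{QYZ} of how the two processes are related. By taking traces, we also treat reflecting Brownian motion and all isotropic stable processes, including the Cauchy process on the line, for which \cite{QYZ} leaves the characterization open (\S\ref{sec:trace}).

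The main step is Proposition~\ref{prop:flat}. It perturbs $g$ inside $\sF$ so that the inequality $|\nabla f|\leq|\nabla g|$ controls the increments of $f$ along prescribed paths, which need not be rectifiable in $\bR^n$. Several of our tools come from elsewhere. We use Kronrod's tree of level sets \cite{K50}, whose role resembles that of the erased excursions in \cite{QYZ}. The chain distance of \S\ref{sec:chain} is the pull-back metric of Petrunin \cite{P11}. Flattening perturbations are combined with Baire's theorem, for a different purpose, by Bate \cite{B20}. It is also known that limits of isotropic diffusion forms can be very general, notably in dimension three \cite{CS02}.

We end the introduction with some notation. Terminology on Dirichlet forms follows \cite{FOT11,MR92}, and all functions are real. For a finite or infinite sequence $g=(g_i)$ of functions, $|g|^2:=\sum_ig_i^2$ and $|\nabla g|^2:=\sum_i|\nabla g_i|^2$. Inequalities between gradients hold almost everywhere. A \emph{path} is a continuous map on a compact interval, and $\len$ denotes its length. We write $|T|$ for Lebesgue measure and $\cH^1$ for one-dimensional Hausdorff measure. Finally, $f_{x,r}$ is the Lebesgue average of $f$ over $B(x,r)$, and $f^*(x):=\lim_{r\downarrow0}f_{x,r}$ when the limit exists.

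\section{Decomposition of subordination}

We allow a weight, which will be needed for stable processes. Let $m=\varphi\,dx$, where $\varphi>0$ and $\varphi,1/\varphi\in L^1_{\mathrm{loc}}(\Omega)$. Put
\[
H:=\{f\in W^{1,1}_{\mathrm{loc}}(\Omega):f,|\nabla f|\in L^2(m)\},\qquad \bD(f,g):=\int_\Omega\nabla f\cdot\nabla g\,dm.
\]
Since $L^2(m)$ embeds continuously in $L^1_{\mathrm{loc}}(\Omega)$, the space $H$ is a separable Hilbert space for $(f,g)_H:=\bD(f,g)+\int fg\,dm$. Let $H_0$ be the closure of $H\cap C_c(\Omega)$. Then $(\bD,H_0)$ is a regular Dirichlet form on $L^2(m)$, and $H_0=H^1_0(\Omega)$ if $\varphi=1$.

\begin{definition}
Let $(\sE,\sG)$ be a regular Dirichlet form.
\begin{itemize}
\item[(1)] A subspace $\sF\subset\sG$ is a \emph{regular subspace} if $(\sE,\sF)$ is a regular Dirichlet form with the same state space and reference measure. Unless stated otherwise, $(\sE,\sG)=(\bD,H_0)$.
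\item[(2)] A Dirichlet form $(\sE',\sF')$ is \emph{subordinate} to $(\sE,\sG)$ if $\sF'\subset\sG$ and $\sE'(f,g)\geq\sE(f,g)$ for all non-negative $f,g\in\sF'$. It is \emph{strongly subordinate} if, moreover, $\sF'$ is dense in $\sG$.
\end{itemize}
\end{definition}

By a \emph{separating algebra} we mean a subalgebra of $\sG\cap C_c$ that separates points, vanishes at no point, and is stable under composition with smooth functions vanishing at $0$. The closure of a separating algebra is a regular subspace, by the Stone--Weierstrass theorem and \cite[Theorem~3.1.1]{FOT11}. We will also use the following standard facts.

\begin{lemma}\label{lem:basic}
Let $\sF$ be a regular subspace.
\begin{itemize}
\item[(1)] If a sequence in $\sF$ is bounded in $H$ and converges a.e., then it converges weakly in $H$ and its limit belongs to $\sF$.
\item[(2)] Let $g=(g_i)$ be a sequence in $\sF$ with $\sum_i\|g_i\|_H^2<\infty$, and let $\Theta:\ell^2\to\bR^N$ be $c$-Lipschitz with $\Theta(0)=0$. Then $\Theta(g)\in\sF^N$ and $|\nabla\Theta(g)|\leq c|\nabla g|$. In particular, the bounded elements of $\sF$ form an algebra.
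\item[(3)] For every open cover of a compact set $Q\subset\Omega$, there are finitely many functions in $\sF\cap C_c(\Omega)$, each supported in a member of the cover, whose sum is $1$ on $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion follows from weak compactness. For finite sequences, the membership in (2) is in \cite[I, \S4]{MR92}, and the gradient bound follows by differentiating along coordinate lines. Infinite sequences are handled by truncation and (1). For (3), uniform approximation and truncation give functions $\chi_1,\dots,\chi_r\in\sF\cap C_c(\Omega)$, each supported in a member of the cover, such that the sets $\{\chi_i=1\}$ cover $Q$. Take the functions $\chi_i\prod_{l<i}(1-\chi_l)$.
\end{proof}

The next proposition, a direct consequence of \cite{Y96,LY24}, reduces subordination to the study of regular subspaces.

\begin{proposition}\label{prop:dec}
A regular, not necessarily symmetric, Dirichlet form $(\sE',\sF')$ on $L^2(\Omega,m)$ is subordinate to $(\bD,H_0)$ if and only if
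\begin{equation}\label{eq:dec}
\sF'=\sF\cap L^2(\mu),\qquad \sE'(f,g)=\bD(f,g)+\int_\Omega\tilde f\tilde g\,d\mu
\end{equation}
for a regular subspace $\sF$ and a positive Radon measure $\mu$ charging no $(\bD,\sF)$-polar set. Here $\tilde f$ is the $(\bD,\sF)$-quasi-continuous version of $f$. The form is dominated by $(\bD,H_0)$ if and only if $\sF=H_0$.
\end{proposition}
\begin{proof}
Clearly \eqref{eq:dec} implies subordination. Conversely, let $\sF$ be the closure of $\sF'$ in $H$. The inclusion $\sF'\subset H$ is continuous by the closed graph theorem. Hence $\sF$ is the closure of the separating algebra $\sF'\cap C_c(\Omega)$, so it is a regular subspace, and $\sE'$ is strongly subordinate to $(\bD,\sF)$. A quasi-regular form that is strongly subordinate to another one arises from it by killing \cite[Theorem~4.2]{LY24}. For a local form, this killing is the perturbation \eqref{eq:dec} by a smooth measure \cite[Remark~3.11]{LY24}. The measure is Radon because $\sF'\cap C_c(\Omega)\subset L^2(\mu)$.

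Domination holds if and only if $\sF'$ is an order ideal in $H_0$ \cite[Lemma~2.1]{LY24}. This is the case when $\sF=H_0$. Conversely, every element of $H\cap C_c(\Omega)$ is bounded in modulus by an element of $\sF'$, so the ideal property gives $\sF=H_0$.
\end{proof}

\section{Scale densities give regular subspaces}

\begin{definition}\label{def:scale}
For a non-negative $\rho\in L^2_{\mathrm{loc}}(\Omega,m)$ and $x,y\in\Omega$, let
\begin{equation}\label{eq:drho}
d_\rho(x,y):=\sup\{f(x)-f(y):f\in W^{1,1}_{\mathrm{loc}}(\Omega)\cap C(\Omega),\ |\nabla f|\leq\rho\}\in[0,\infty].
\end{equation}
We call $\rho$ a \emph{scale density} if $d_\rho(x,y)>0$ whenever $x\neq y$. We put
\[
\sC_\rho:=\{f\in H\cap C_c(\Omega):|\nabla f|\leq c\rho\text{ for some constant }c\},
\]
and we denote by $\sF_\rho$ the closure of $\sC_\rho$ in $H$.
\end{definition}

\begin{proposition}\label{prop:easy}
If $\rho$ is a scale density, then $\sC_\rho$ is a separating algebra. In particular, $\sF_\rho$ is a regular subspace.
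\end{proposition}
\begin{proof}
The space $\sC_\rho$ is stable under products, lattice operations and smooth compositions vanishing at $0$. Let $B\Subset\Omega$ be a ball with center $x$. By compactness of $\partial B$, there are finitely many functions $f_i$ as in \eqref{eq:drho} and a constant $c>0$ such that $F:=\max_i|f_i-f_i(x)|\geq2c$ on $\partial B$. Then $(c-F)^+1_B$ belongs to $\sC_\rho$, is positive at $x$, and vanishes outside $B$.
\end{proof}

The following examples show what kinds of conditions a scalar density can encode.

\begin{example}\label{ex:three}
Let $\varphi=1$.

(1) If $\Omega$ is an interval and $ds=\rho\,dx$, then $d_\rho(x,y)=|s(x)-s(y)|$. The space $\sC_\rho$ consists of the Lipschitz functions of $s$ with compact support in $\Omega$.

(2) Let $\Omega=\bR^2$, and let $K\subset\bR$ be compact, nowhere dense and of positive measure. Take $a:\bR\to(0,1]$ with essential infimum zero on every interval, and put $\rho(x):=1_{\bR\setminus K}(x_1)+a(x_2)$. The primitives of the two terms separate points, so $\rho$ is a scale density. If $f$ is continuous and $|\nabla f|\leq\rho$, then
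\[
|f(t,y)-f(t',y)|\leq\big|[t,t']\setminus K\big|+a(y)(t'-t),\quad t<t',
\]
for a.e.\ $y$. By continuity in $y$, the last term can be dropped. Thus every $f\in\sF_\rho$ satisfies $\partial_1f=0$ a.e.\ on $K\times\bR$, whereas $\partial_2f$ need not vanish there.

(3) There is a non-zero $v\in H^{1/2}(\bR)$ with compact, nowhere dense support $K$. Indeed, points have zero capacity for $H^{1/2}(\bR)$. We may therefore take $v=(v_0-\sum_je_j)^+$, where $0\leq v_0\leq1$ is a bump function, $e_j\geq0$ is at least $1$ near the $j$-th rational, and $\sum_j\|e_j\|_{H^{1/2}}<\|v_0\|_{L^2}$. On $\bR^2$, let $\rho:=\dist(\cdot,K\times\{0\})$. This is a scale density, since test functions that are locally constant near $K\times\{0\}$ separate points. By the trace theorem,
\[
f\mapsto\int v(t)\,\partial_1f(t,0)\,dt
\]
extends from compactly supported Lipschitz functions to a non-zero bounded functional on $H^1(\bR^2)$. It vanishes on $\sC_\rho$. So $\sF_\rho$ is proper, although it contains every test function supported outside a compact null set. (This is the mechanism of \cite{QYZ} for the Cauchy process.) In particular, for $n=2$ regular subspaces cannot all be described by almost everywhere linear constraints on the gradient, as they can on the line.
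\end{example}

\section{Flattening along paths}

If $\nabla f=0$ a.e.\ on an open set, then $f^*$ is locally constant there, and hence constant on every connected subset, however irregular. We will use this to control $f$ along arbitrary paths.

\subsection{Scalar case}

\begin{lemma}\label{lem:scalar}
Let $u\in W^{1,1}_{\mathrm{loc}}(\Omega)\cap C(\Omega)$, let $U\Subset\Omega$ be an open ball, and let $\gamma$ be a path in $U$ from $x$ to $y$ with $\len(u\circ\gamma)<\infty$. For every $\eps>0$ there is a compact set $T\subset\bR$, with $u(x),u(y)\in T$ and $|T|<\eps$, that has the following property. If $f\in W^{1,1}_{\mathrm{loc}}(\Omega)$ satisfies $|\nabla f|\leq|\nabla u|$ on $U$, and $\nabla f=0$ a.e.\ on an open set $W\supset\overline U\cap u^{-1}(T)$, then
\[
|f^*(x)-f^*(y)|\leq2\sqrt n\,\len(u\circ\gamma).
\]
\end{lemma}
\begin{proof}
Take $L,\lambda,p,Z$ from Lemma~\ref{lem:tree}, and let $C$ be the countable set $p(\overline U\setminus Z)$. Thus
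\begin{equation}\label{eq:fiber}
p(z)\notin C\quad\Longrightarrow\quad z\in Z\ \text{ and }\ u(z)=\lambda(p(z)).
\end{equation}
If $L=0$, then $Z$ is a connected subset of a level set of $u$, and $T=\{u(x)\}$ works. Assume $L>0$.

Fix a Borel version of $\nabla u$, and put $G:=1_U|\nabla u|$. Call $z\in U$ \emph{good} if the following hold for each coordinate vector $e$:
\begin{itemize}
\item[(a)] $t\mapsto u(z+te)$ has derivative $\nabla u(z)\cdot e$ at $t=0$;
\item[(b)] $t^{-1}\int_0^tG(z+se)\,ds\to G(z)$ as $t\downarrow0$;
\item[(c)] $0$ is a Lebesgue point of the map $e^\perp\ni\zeta\mapsto G(z+\zeta+\,\cdot\,e)\in L^1(\bR)$.
\end{itemize}
Condition (c) is void if $n=1$. Almost every point is good, by Fubini's theorem, absolute continuity on lines, and Lebesgue's theorem for Bochner integrable functions.

We claim that for a.e.\ $\xi\in(0,L)$ there is a good point $z$ with $p(z)=\xi$ and $\nabla u(z)\neq0$. Almost every small translate $\sigma$ of the segment $[x,y]$ has two properties: $\cH^1$-almost all of its points are good, and $u$ is absolutely continuous on it with derivative given by $\nabla u$. Hence $u$ maps the points of $\sigma$ that are not good, or at which $\nabla u=0$, into a null set $C'$. Since $\lambda'\neq0$ a.e., the set $\lambda^{-1}(C')$ is null. By \eqref{eq:fiber}, every $\xi\in p(\sigma)\setminus(C\cup\lambda^{-1}(C'))$ has the required property. The intervals $p(\sigma)$ exhaust $(0,L)$ as the translation tends to zero, which proves the claim.

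Consider such $\xi\notin C$ and $z$. Choose a coordinate vector $e$ with $|\nabla u(z)\cdot e|\geq|\nabla u(z)|/\sqrt n$, and write $z_t:=z+te$. For small $t>0$, (a) and (b) give $u(z_t)\neq u(z)$ and
\[
\int_0^tG(z_s)\,ds\leq2\sqrt n\,|u(z_t)-u(z)|.
\]
By \eqref{eq:fiber}, $p(z_t)\neq\xi$ for these $t$. Since $t\mapsto p(z_t)$ is continuous and $C$ is countable, there are arbitrarily small $t$ with $\xi':=p(z_t)\notin C$. For such $t$ we have $z,z_t\in Z$ and
\begin{equation}\label{eq:climb}
\int_0^tG(z_s)\,ds\leq2\sqrt n\,|\xi'-\xi|.
\end{equation}
The closed intervals with endpoints $\xi,\xi'$ obtained in this way form a Vitali cover of almost all of $(0,L)$. Select finitely many disjoint ones in $(0,L)$, of total length greater than $L-\eps$. Let $R$ be $[0,L]$ with their interiors removed, and put $T:=\lambda(R)$. Then $T$ is compact, contains $u(x)$ and $u(y)$, and $|T|\leq|R|<\eps$.

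Let $f$ and $W$ be as in the statement. For each component $J$ of $R$, the set $Z\cap p^{-1}(J)$ is connected and contained in $W$. Hence $f^*$ has a constant value $f_J$ on it. Two consecutive components $J,J'$ are separated by a selected interval, which comes with a segment $[z,z_t]$. The function $f^*$ is constant near each endpoint of this segment, so
\[
|f_J-f_{J'}|\leq\int_0^tG(z_s+\zeta)\,ds
\]
for a.e.\ small $\zeta\in e^\perp$. By (c) and \eqref{eq:climb}, $|f_J-f_{J'}|\leq2\sqrt n\,|\xi'-\xi|$. Summing over the selected intervals gives $|f^*(x)-f^*(y)|\leq2\sqrt n\,L$, and $L\leq\len(u\circ\gamma)$.
\end{proof}

\subsection{General case}

From now until the end of \S\ref{sec:main}, we fix a regular subspace $\sF$. Let
\[
\sA:=\sF\cap C_0(\Omega),\qquad\|f\|_\sA:=\|f\|_H+\|f\|_\infty,
\]
where $C_0(\Omega)$ is the uniform closure of $C_c(\Omega)$. This is a separable Banach space.

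\begin{proposition}\label{prop:flat}
Let $g\in\sA^N$. For $1\leq j\leq k$, let $\gamma_j$ be a path in $\Omega$ from $x_j$ to $y_j$ with $\len(g\circ\gamma_j)<\infty$. Every neighborhood of $g$ in $\sA^N$ contains an element $g^\flat$ such that:
\begin{itemize}
\item[(1)] $|\nabla g^\flat|\leq10|\nabla g|$, and $g^\flat$ is constant near each $x_j$ and each $y_j$;
\item[(2)] every $f\in H$ with $|\nabla f|\leq|\nabla g^\flat|$ satisfies
\[
|f^*(x_j)-f^*(y_j)|\leq4\sqrt n\,\len(g\circ\gamma_j),\quad1\leq j\leq k.
\]
\end{itemize}
\end{proposition}
\begin{proof}
Fix $\delta>0$. We first make $g$ a function of one scalar near most of each path.

Let $\Sigma\subset\bR^N$ be the union of the images of the paths $g\circ\gamma_j$. It is a finite union of rectifiable curves, so it is covered, up to an $\cH^1$-null set, by countably many embedded $C^1$ curves \cite[3.2.29]{F69}. Each of these is locally a graph of slope at most $1$ over a line. By inner regularity, there are disjoint compact sets $S_1,\dots,S_r\subset\Sigma\setminus\{0\}$, unit vectors $e_i$, and $2$-Lipschitz maps $c_i:\bR\to\bR^N$ such that
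\[
c_i(e_i\cdot y)=y\ \text{ for }y\in S_i,\qquad\cH^1(\Sigma\setminus S)<\delta,\quad\text{where }S:=\bigcup_iS_i.
\]
Take $\eta>0$ so small that the closed $2\eta$-neighborhoods of the $S_i$ are disjoint and miss $0$. Define
\[
\Phi(y):=y+\sum_{i=1}^r\theta_i(y)\big(c_i(e_i\cdot y)-y\big),\qquad\theta_i(y):=1\wedge\Big(2-\frac{\dist(y,S_i)}{\eta}\Big)^+.
\]
The map $y\mapsto c_i(e_i\cdot y)-y$ is $3$-Lipschitz and vanishes on $S_i$, so its norm is at most $6\eta$ on the support of $\theta_i$. Hence $\Phi-\mathrm{id}$ is $9$-Lipschitz and bounded by $6\eta$, and $\Phi(0)=0$. In particular, $\Phi(g)\in\sA^N$. The function $\Phi(g)-g$ and its gradient are bounded by $9|g|$ and $9|\nabla g|$, respectively. Both vanish a.e.\ outside the set $\{0<\dist(g,S)<2\eta\}$, which decreases to the empty set as $\eta\downarrow0$. By dominated convergence, we can fix $\eta$ such that $\|\Phi(g)-g\|_{\sA^N}<\delta$.

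Put $u_i:=e_i\cdot g$. The open sets $G_0:=\{g\notin S\}$ and $G_i:=\{\dist(g,S_i)<\eta\}$, $1\leq i\leq r$, cover $\Omega$, and
\begin{equation}\label{eq:rankone}
\Phi(g)=c_i(u_i)\quad\text{on }G_i,\quad1\leq i\leq r.
\end{equation}
Cut each $\gamma_j$ into finitely many consecutive pieces, each of which lies either in $G_0$ or in an open ball $U\Subset G_i$ with $i\geq1$. To each piece of the second kind, apply Lemma~\ref{lem:scalar} with $u=u_i$. We choose the resulting sets $T$ so that their measures sum to less than $\delta/2$.

Let $Y\subset\bR^N$ be the union of $\Phi(\Sigma\setminus S)$ and of the corresponding sets $c_i(T)$. Then $\cH^1(Y)<11\delta$. Considering the coordinate projections of $Y$, we find an open set $O\subset\bR$ with $Y\subset O^N$ and $|O|<11N\delta$. Define
\[
\psi(t):=\int_0^t1_{\bR\setminus O}(s)\,ds,\qquad g^\flat:=\big(\psi(\Phi_1(g)),\dots,\psi(\Phi_N(g))\big)\in\sA^N.
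\]
As $\delta\downarrow0$, we have $g^\flat\to g$ uniformly, while $\|g^\flat_l\|_H\leq\|\Phi_l(g)\|_H\to\|g_l\|_H$ for each $l$. Thus $g^\flat_l\to g_l$ weakly in $H$, and then strongly by the bound on the norms. So $g^\flat$ lies in the given neighborhood if $\delta$ is small.

Clearly $|\nabla g^\flat|\leq|\nabla\Phi(g)|\leq10|\nabla g|$. Moreover, $g^\flat$ is locally constant on the open set $W:=\{\Phi(g)\in O^N\}$. By the choice of $Y$ and \eqref{eq:rankone}, $W$ contains every piece of the first kind. It also contains the set $\overline U\cap u_i^{-1}(T)$ attached to every piece of the second kind. In particular, $W$ contains the endpoints of all pieces, and (1) follows.

Let $|\nabla f|\leq|\nabla g^\flat|$. Then $\nabla f=0$ a.e.\ on $W$, so $f^*$ is constant along each piece of the first kind. For a piece $\gamma'$ of the second kind, \eqref{eq:rankone} gives $|\nabla f|\leq2|\nabla u_i|$ on $U$. By Lemma~\ref{lem:scalar} applied to $f/2$, the values of $f^*$ at the endpoints of $\gamma'$ differ by at most
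\[
4\sqrt n\,\len(u_i\circ\gamma')\leq4\sqrt n\,\len(g\circ\gamma').
\]
Summing over the pieces of $\gamma_j$ proves (2).
\end{proof}

\section{Regular subspaces are given by scale densities}\label{sec:main}

Let $\sX$ be the Banach space of sequences $g=(g_i)_{i\geq1}$ in $\sA$ with $\|g\|_\sX:=\sum_i\|g_i\|_\sA<\infty$. We regard $\sA^N$ as a subspace of $\sX$. Each $g\in\sX$ is a bounded continuous map from $\Omega$ to $\ell^2$, and $g\mapsto|\nabla g|$ is continuous from $\sX$ to $L^2(m)$.

\subsection{Chain distances}\label{sec:chain}

Fix $g\in\sX$, a compact set $Q$, and an open set $V$ with $Q\subset V\Subset\Omega$. For $x,y\in\overline V$ and $\eta>0$, let
\[
D_\eta(x,y):=\inf\sum_{i=1}^l|g(z_i)-g(z_{i-1})|\in[0,\infty].
\]
The infimum is over all \emph{$\eta$-chains} from $x$ to $y$, that is, all finite sequences $x=z_0,\dots,z_l=y$ in $\overline V$ with $|z_i-z_{i-1}|<\eta$. Let $D$ be the increasing limit of $D_\eta$ as $\eta\downarrow0$.

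Let $A_j$ and $A$ be the subsets of $V$ given by Lemma~\ref{lem:precise} for $\rho=|\nabla g|$. Choose a countable set $P=\{q_1,q_2,\dots\}\subset A$ such that $P\cap A_j$ is dense in $A_j$ for every $j$.

\begin{lemma}\label{lem:chain}
\begin{itemize}
\item[(1)] If $g$ is injective and $D(x,y)<\infty$, then there is a path $\gamma$ in $\overline V$ from $x$ to $y$ with $\len(g\circ\gamma)\leq D(x,y)$.
\item[(2)] Let $f\in H$ and $c>0$ satisfy $|f|\leq1_Q$, $|\nabla f|\leq c|\nabla g|$, and
\begin{equation}\label{eq:lipD}
|f^*(x)-f^*(y)|\leq cD(x,y),\quad x,y\in P.
\end{equation}
Then $f\in\sF$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For each $k$, take a $1/k$-chain from $x$ to $y$ whose sum is at most $D(x,y)+1/k$. Let $\sigma_k:[0,1]\to\ell^2$ be the constant speed polygon through the images of its points under $g$. Since $g$ is uniformly continuous on $\overline V$, the distance from $\sigma_k(t)$ to the compact set $g(\overline V)$ tends to zero uniformly in $t$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a $D(x,y)$-Lipschitz path $\sigma$ in $g(\overline V)$. As $g|_{\overline V}$ is a homeomorphism onto its image, we may take $\gamma:=(g|_{\overline V})^{-1}\circ\sigma$.

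(2) Choose $\chi\in\sF\cap C_c(V)$ with $\chi=1$ on $Q$. Let $\sL$ be the family of functions $F:V\to[-1,1]$ such that
\[
F\in W^{1,1}(V),\qquad|\nabla F|\leq c|\nabla g|,\qquad F^*=F\text{ on }A,\qquad\chi F\in\sF.
\]
This family is closed under pointwise limits of sequences. Indeed, the first two conditions pass to the limit by weak compactness of the gradients in $L^2(V,m)$, the third by Lemma~\ref{lem:precise}, and the fourth by Lemma~\ref{lem:basic}(1).

Consider the functions
\[
F_{k,\eta}(x):=1\wedge\min_{i\leq k}\big(f^*(q_i)+cD_\eta(q_i,x)\big),\quad x\in V.
\]
If $|x-y|<\eta$, then $|F_{k,\eta}(x)-F_{k,\eta}(y)|\leq c|g(x)-g(y)|$. By McShane's extension theorem, on each ball in $V$ of diameter less than $\eta$ we can write $F_{k,\eta}=\Theta(g)+\mathrm{const}$, where $\Theta:\ell^2\to\bR$ is $c$-Lipschitz and $\Theta(0)=0$. Lemma~\ref{lem:basic}(2) and (3) now show that $F_{k,\eta}\in\sL$. Letting $\eta\downarrow0$ and then $k\to\infty$, we obtain
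\[
F:=1\wedge\inf_{i\geq1}\big(f^*(q_i)+cD(q_i,\cdot)\big)\in\sL.
\]
By \eqref{eq:lipD}, $F=f^*$ on $P$. Both functions are continuous on each $A_j$ by Lemma~\ref{lem:precise}, so they agree on $A$, and hence a.e.\ on $V$. Therefore $f=\chi f=\chi F\in\sF$.
\end{proof}

\subsection{Generic sequences}

Let $\sF^\perp$ be the orthogonal complement of $\sF$ in $H$. For $h\in\sF^\perp$, a compact set $Q\subset\Omega$, and $g\in\sX$, define
\begin{equation}\label{eq:Lambda}
\Lambda_{h,Q}(g):=\sup\big\{|(f,h)_H|:f\in H,\ |f|\leq1_Q,\ |\nabla f|\leq|\nabla g|\big\}.
\end{equation}
Let $\sX_0$ be the set of $g\in\sX$ whose components span a dense subspace of $\sA$. Since $\sA$ separates points, every $g\in\sX_0$ is injective.

\begin{lemma}\label{lem:baire}
The sets $\sX_0$ and $\{\Lambda_{h,Q}=0\}$ are dense $G_\delta$ subsets of $\sX$.
\end{lemma}
\begin{proof}
For $a\in\sA$ and $\eps>0$, the set of $g$ with $\dist_\sA(a,\operatorname{span}\{g_i\})<\eps$ is open. It is dense, because a component of large index can be replaced by a small non-zero multiple of $a$. Since $\sA$ is separable, the assertion on $\sX_0$ follows from Baire's theorem.

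Write $\Lambda:=\Lambda_{h,Q}$. Suppose that $g^k\to g$ in $\sX$, and that $f_k$ is admissible in \eqref{eq:Lambda} for $g^k$. Then $(f_k)$ is bounded in $H$. The set of pairs $(f,\rho)\in H\times L^2(m)$ with $|f|\leq1_Q$ and $|\nabla f|\leq\rho$ is closed and convex, so every weak limit point of $(f_k)$ is admissible for $g$. Hence $\Lambda$ is upper semicontinuous, and the sets $\{\Lambda<\eps\}$ are open. It remains to prove that they are dense. For this, it suffices to approximate each $g\in\sX_0$ by a sequence $g^k$ with $\Lambda(g^k)\to0$.

Fix $g\in\sX_0$, and take $V,D,P$ as in \S\ref{sec:chain}. Enumerate the pairs $(x_j,y_j)\in P\times P$ with $D(x_j,y_j)<\infty$, and join them by paths $\gamma_j$ as in Lemma~\ref{lem:chain}(1). Apply Proposition~\ref{prop:flat} to $(g_1,\dots,g_k)$ and $\gamma_1,\dots,\gamma_k$, to obtain $g^k\in\sA^k$ within distance $1/k$ of $(g_1,\dots,g_k)$ in $\sX$. Then $g^k\to g$. If $f_k$ is admissible for $g^k$, then $|\nabla f_k|\leq10|\nabla g|$ and
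\[
|f_k^*(x_j)-f_k^*(y_j)|\leq4\sqrt n\,D(x_j,y_j),\quad j\leq k.
\]
Let $f$ be the weak limit in $H$ of a subsequence of $(f_k)$. By Lemma~\ref{lem:precise}, $f_k^*\to f^*$ on $P$ along this subsequence. Thus $f$ satisfies the hypotheses of Lemma~\ref{lem:chain}(2) with $c=10\vee4\sqrt n$. Consequently, $f\in\sF$ and $(f,h)_H=0$. It follows that $(f_k,h)_H\to0$ for every choice of admissible functions $f_k$, that is, $\Lambda(g^k)\to0$.
\end{proof}

\subsection{The characterization}

We can now prove the converse of Proposition~\ref{prop:easy}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\bR^n$ be open, $n\geq1$. A subspace $\sF$ of $H$ is a regular subspace of $(\bD,H_0)$ if and only if $\sF=\sF_\rho$ for some scale density $\rho$. Moreover, $\rho$ can be chosen in $L^2(m)$ and such that
\begin{equation}\label{eq:sat}
\text{every compactly supported }f\in H\text{ with }|\nabla f|\leq\rho\text{ belongs to }\sF.
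\end{equation}
In fact, $\rho=|\nabla g|$ has all these properties for every $g$ in a dense $G_\delta$ subset of $\sX$.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:easy}. Let $\sF$ be a regular subspace. Take a dense sequence $(h_i)$ in $\sF^\perp$, and increasing compact sets $Q_k$ whose interiors cover $\Omega$. By Lemma~\ref{lem:baire} and Baire's theorem,
\[
\sX_0\cap\bigcap_{i,k\geq1}\{\Lambda_{h_i,Q_k}=0\}
\]
is a dense $G_\delta$ set. Let $g$ belong to it, and put $\rho:=|\nabla g|\in L^2(m)$. The functions $g_i$ separate points, so $\rho$ is a scale density.

Let $f\in H$ be bounded and compactly supported, with $|\nabla f|\leq\rho$. A positive multiple of $f$ is admissible in \eqref{eq:Lambda} for some $Q_k$. Hence $(f,h_i)_H=0$ for all $i$, and $f\in\sF$. Truncation removes the boundedness assumption. This proves \eqref{eq:sat}, and in particular $\sF_\rho\subset\sF$.

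Conversely, the functions $g_i-((-\eps)\vee g_i\wedge\eps)$ belong to $\sC_\rho$ and converge to $g_i$ in $H$ as $\eps\downarrow0$. Thus $g_i\in\sF_\rho$. The span of the $g_i$ is dense in $\sA$, which is dense in $\sF$ by regularity. Therefore $\sF\subset\sF_\rho$.
\end{proof}

\begin{remark}
Whether a subspace is regular depends only on the domain of the form and its topology. Theorem~\ref{thm:main} therefore also lists the regular subspaces of every Dirichlet form with domain $H_0$. This includes the forms of uniformly elliptic operators in divergence form with bounded, measurable, not necessarily symmetric coefficients.
\end{remark}

Together with Proposition~\ref{prop:dec}, the theorem describes subordination without any ideal condition.

\begin{corollary}\label{cor:sub}
A regular, not necessarily symmetric, Dirichlet form $(\sE',\sF')$ on $L^2(\Omega,m)$ is subordinate to $(\bD,H_0)$ if and only if
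\[
\sF'=\sF_\rho\cap L^2(\mu),\qquad\sE'(f,g)=\bD(f,g)+\int_\Omega\tilde f\tilde g\,d\mu
\]
for a scale density $\rho$ and a positive Radon measure $\mu$ charging no $(\bD,\sF_\rho)$-polar set.
\end{corollary}

\section{Applications}

\subsection{Absolute continuity and the associated diffusion}

On the line, membership in a regular subspace is expressed by absolute continuity with respect to the scale function. The first part of the next theorem is a counterpart of this in all dimensions. For a compact set $Q\subset\Omega$, let $H_Q$ be the space of elements of $H$ that vanish a.e.\ outside $Q$. For $b\in L^2(m;\bR^n)$, put $\ell_b(f):=\int b\cdot\nabla f\,dm$. Call a sequence $(b_k)$ of such vector fields \emph{$\rho$-null} if $\int|b_k|\rho\,dm\to0$ and $(\ell_{b_k})$ is bounded in the dual space $H_Q^*$ for every $Q$.

\begin{theorem}\label{thm:weight}
Let $\sF=\sF_\rho$ be a regular subspace, where the scale density $\rho\in L^2(m)$ satisfies \eqref{eq:sat}.
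\begin{itemize}
\item[(1)] A function $f\in H\cap C_c(\Omega)$ belongs to $\sF$ if and only if $\ell_{b_k}(f)\to0$ for every $\rho$-null sequence $(b_k)$.
\item[(2)] There is a measurable $w:\Omega\to[0,\infty]$ such that $\sF$ is the closure in $H$ of
\[
\sW:=\Big\{f\in H:f\text{ has compact support},\ \int_\Omega w|\nabla f|^2dm<\infty\Big\},
\]
where $\infty\cdot0:=0$. Moreover, $\sC_\rho\subset\sW$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $h\in\sF^\perp$, let $Q$ be compact, and let $\eps>0$. We claim that $(\cdot,h)_H$ lies in the closure in $H_Q^*$ of the convex set $\{\ell_b:\int|b|\rho\,dm\leq\eps\}$. Otherwise, the Hahn--Banach theorem gives $f\in H_Q$ with $\ell_b(f)\leq1<(f,h)_H$ for all such $b$. Testing with multiples of $1_B\nabla f/|\nabla f|$, where $B:=\{|\nabla f|>\rho/\eps\}$, we get $m(B)=0$. Then $f\in\sF$ by \eqref{eq:sat}, which contradicts $(f,h)_H>1$.

With $h_i$ and $Q_k$ as in the proof of Theorem~\ref{thm:main}, we can thus choose $b_{i,k}$ such that
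\begin{equation}\label{eq:flows}
\int|b_{i,k}|\rho\,dm\leq2^{-i-k},\qquad\|\ell_{b_{i,k}}-(\cdot,h_i)_H\|_{H_{Q_k}^*}\leq2^{-k}.
\end{equation}
For fixed $i$, this is a $\rho$-null sequence, and $\ell_{b_{i,k}}(f)\to(f,h_i)_H$ for every compactly supported $f\in H$. This proves sufficiency in (1).

For necessity, let $f_j\in\sC_\rho$ converge to $f$ in $H$. The proof of Proposition~\ref{prop:easy} provides $\chi\in\sC_\rho$ with $\chi\geq|f|$. The functions $(-\chi)\vee f_j\wedge\chi$ belong to $\sC_\rho$ and converge weakly to $f$. So $f$ lies in the closure of $\sC_\rho\cap H_Q$, where $Q$ is the support of $\chi$. For a $\rho$-null sequence, the functionals $\ell_{b_k}$ are bounded in $H_Q^*$ and tend to zero on $\sC_\rho$. Hence $\ell_{b_k}(f)\to0$.

For (2), put $w:=\rho^{-1}\sum_{i,k}|b_{i,k}|$ on $\{\rho>0\}$, and $w:=\infty$ elsewhere. Then $\int w\rho^2dm\leq1$, so $\sC_\rho\subset\sW$. If $f\in\sW$, then $\nabla f=0$ a.e.\ on $\{\rho=0\}$, and the Cauchy--Schwarz inequality gives
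\[
|\ell_{b_{i,k}}(f)|^2\leq2^{-i-k}\int w|\nabla f|^2dm.
\]
By \eqref{eq:flows}, $(f,h_i)_H=0$ for all $i$. Thus $\sW\subset\sF$.
\end{proof}

Let $V_j\Subset\Omega$ be open sets increasing to $\Omega$, and let $H_0(V_j)$ be the closure of $H\cap C_c(V_j)$. Denote by $T^{j,k}_t$ the semigroup of the form
\[
\sE^{j,k}(f,f):=\int_{V_j}\Big(1+\frac{w\wedge k}{j}\Big)|\nabla f|^2dm,\quad f\in H_0(V_j),
\]
extended by zero to $L^2(\Omega\setminus V_j,m)$. For $\varphi=1$, it describes a uniformly elliptic isotropic diffusion killed on leaving $V_j$.

\begin{corollary}\label{cor:approx}
The semigroup of $(\bD,\sF)$ is given by
\[
T_tf=\lim_{j\to\infty}\lim_{k\to\infty}T^{j,k}_tf\quad\text{in }L^2(m),\qquad f\in L^2(m),\ t>0.
\]
\end{corollary}
\begin{proof}
As $k\to\infty$, the forms increase to the closed form $\int(1+w/j)|\nabla f|^2dm$ on $\sW\cap H_0(V_j)$. As $j\to\infty$, these forms decrease to $\bD$ on a domain lying between $\sC_\rho$ and $\sF$. This limit is closable, with closure $(\bD,\sF)$. The monotone convergence theorems for not necessarily densely defined forms \cite{S78} give strong convergence of the resolvents in both steps, and hence of the semigroups.
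\end{proof}

\subsection{Reflecting Brownian motion and stable processes}\label{sec:trace}

The characterization passes to traces.

\begin{corollary}\label{cor:trace}
Let $E\subset\Omega$ be relatively closed, and let $(\sE,\sG)$ be a regular symmetric Dirichlet form with state space $E$. Assume that restriction maps $H\cap C_c(\Omega)$ onto $\sG\cap C_c(E)$ and is bounded for the norms of $H$ and $\sG$. Then the regular subspaces of $(\sE,\sG)$ are exactly the closures in $\sG$ of the spaces $\sC_\rho|_E$, where $\rho$ is a scale density on $\Omega$.
\end{corollary}
\begin{proof}
Each $\sC_\rho|_E$ is a separating algebra. Conversely, let $\sG'$ be a regular subspace of $\sG$, and put $\sB:=\{f\in H\cap C_c(\Omega):f|_E\in\sG'\}$. This space contains $C_c^\infty(\Omega\setminus E)$ and restricts onto $\sG'\cap C_c(E)$. It is therefore a separating algebra on $\Omega$. By Theorem~\ref{thm:main}, it has the same closure in $H$ as some $\sC_\rho$. Hence $\sB|_E$ and $\sC_\rho|_E$ have the same closure in $\sG$, namely $\sG'$.
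\end{proof}

The hypothesis holds for reflecting Brownian motion on the closure $E$ of a bounded Lipschitz domain, with $\Omega=\bR^n$ and $\varphi=1$. It also holds for the isotropic $\alpha$-stable process, $0<\alpha<2$, whose Dirichlet space is $H^{\alpha/2}(\bR^n)$. Here one takes
\[
\Omega=\bR^{n+1},\qquad E=\bR^n\times\{0\},\qquad\varphi=|x_{n+1}|^{1-\alpha}.
\]
Boundedness is the weighted trace theorem. For surjectivity, reflect the extension of \cite{CS07} evenly and multiply it by a smooth cutoff. Thus the regular subspaces of the stable process on $\bR^n$ are given by scale densities on $\bR^{n+1}$.

On the line, all of them are trivial when $\alpha<1$ \cite{QYZ}. This does not persist in higher dimensions.

\begin{proposition}
If $n\geq2$, then $H^{\alpha/2}(\bR^n)$ has a proper regular subspace for every $\alpha\in(0,2)$.
\end{proposition}
\begin{proof}
Take $v$ and $K$ from Example~\ref{ex:three}(3), and a non-zero $\chi\in C_c^\infty(\bR)$. Let $\omega:\bR\to\bR$ be locally H\"older continuous of some order greater than $\alpha/2$. Consider the homeomorphism $\Psi(x):=(x_1+\omega(x_2),x_2,\dots,x_n)$. For $F\in C_c^\infty(\bR^n)$, the function $f=F\circ\Psi$ belongs to $H^{\alpha/2}(\bR^n)$. Those $f$ for which $\partial_1F=0$ on $K\times\bR^{n-1}$ form a separating algebra $\sB$. The functional
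\[
\ell(f):=\int v(x_1+\omega(x_2))\,\chi(x_2)\cdots\chi(x_n)\,\partial_1f(x)\,dx
\]
vanishes on $\sB$, but not on every $F\circ\Psi$. It suffices to choose $\omega$ so that $\ell$ is bounded for the $H^{\alpha/2}$-norm.

If $\alpha\geq1$, take $\omega=0$ and use $v\in H^{1/2}(\bR)$. Let $\alpha<1$. Plancherel's theorem in $x_1$, followed by duality in $x_2$, gives
\begin{equation}\label{eq:rough}
|\ell(f)|^2\leq C\|f\|^2_{H^{\alpha/2}}\int_\bR\xi^2|\widehat v(\xi)|^2\,\|\chi e^{i\xi\omega}\|^2_{H^{-\alpha/2}(\bR)}\,d\xi.
\end{equation}
Let $\omega$ be a fractional Brownian motion with Hurst index $\beta\in(\alpha/2,\alpha)$. Its paths have the required H\"older continuity. Bounding the squared norm by the Riesz energy, we obtain
\[
\mathbb E\|\chi e^{i\xi\omega}\|^2_{H^{-\alpha/2}}\leq C\iint|\chi(s)\chi(t)|\,|s-t|^{\alpha-1}e^{-\xi^2|s-t|^{2\beta}/2}\,ds\,dt\leq C'|\xi|^{-\alpha/\beta}.
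\]
Since $0<2-\alpha/\beta<1$ and $v\in H^{1/2}(\bR)$, the integral in \eqref{eq:rough} has finite expectation. Almost every path $\omega$ therefore works.
\end{proof}

\appendix

\section{Level trees and precise representatives}

\subsection{The tree of level sets}

Let $U\subset\bR^n$ be an open ball and $u\in C(\overline U)$. Let $\pi:\overline U\to\cT$ be the quotient map that collapses each connected component of each level set of $u$ to a point, and write $u=\lambda\circ\pi$. We need three classical facts; see \cite{K50}, \cite[\S57]{K68} and \cite[Chapters X and XIII]{N92}.
\begin{itemize}
\item[(T1)] The space $\cT$ is compact and metrizable, and preimages of connected sets under $\pi$ are connected. The map $\lambda$ is continuous and has totally disconnected fibers.
\item[(T2)] The space $\cT$ is a point or a dendrite, that is, a locally connected continuum containing no simple closed curve. (As a monotone image of a ball it is locally connected and unicoherent, and by (T1) its dimension is at most one.)
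\item[(T3)] For every arc $I\subset\cT$, there is a continuous retraction $r:\cT\to I$ that is constant on each of the countably many components of $\cT\setminus I$.
\end{itemize}

\begin{lemma}\label{lem:tree}
Let $\gamma$ be a path in $\overline U$ from $x$ to $y$ with $\len(u\circ\gamma)<\infty$. There exist $L\in[0,\len(u\circ\gamma)]$, a Lipschitz function $\lambda:[0,L]\to\bR$ with $|\lambda'|=1$ a.e., a continuous map $p:\overline U\to[0,L]$, and a set $Z\subset\overline U$ containing $x$ and $y$, such that:
\begin{itemize}
\item[(1)] $p(x)=0$, $p(y)=L$, and $u=\lambda\circ p$ on $Z$;
\item[(2)] $p(\overline U\setminus Z)$ is countable;
\item[(3)] $Z\cap p^{-1}(J)$ is connected for every closed interval $J\subset[0,L]$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\pi(x)=\pi(y)$, take $L=0$ and $Z=\pi^{-1}(\pi(x))$. Otherwise, let $I$ be the arc from $\pi(x)$ to $\pi(y)$, and put $Z:=\pi^{-1}(I)$ and $p:=r\circ\pi$. By (T1) and (T3), the three properties hold with $I$ in place of $[0,L]$.

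The path $p\circ\gamma$ makes its first visits to the points of $I$ in their natural order. When it is at a point $\xi$ outside the countable set $p(\overline U\setminus Z)$, we have $u\circ\gamma=\lambda(\xi)$. Since $\lambda$ is continuous, its total variation $L$ on $I$ is at most $\len(u\circ\gamma)$. Since $\lambda$ is constant on no subarc, its variation function is a homeomorphism from $I$ onto $[0,L]$. Under this identification, $\lambda$ is parametrized by arc length.
\end{proof}

\subsection{Precise representatives}

The following maximal function estimate is standard; compare \cite{H96}.

\begin{lemma}\label{lem:precise}
Let $V\subset\bR^n$ be open and $0\leq\rho\in L^1(V)$. Let $A_j$ be the set of points of $V$ at which the Hardy--Littlewood maximal function of $\rho1_V$ is at most $j$, and let $A:=\bigcup_jA_j$. Then $|V\setminus A|=0$. If $f\in W^{1,1}(V)$ and $|\nabla f|\leq c\rho$, then $f^*$ exists on $A$ and its restriction to each $A_j$ is continuous. If functions $f_k$ satisfy the same bound, and their averages over balls in $V$ converge to those of $f$, then $f_k^*\to f^*$ on $A$.
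\end{lemma}
\begin{proof}
The first assertion follows from the weak type maximal inequality. Let $x\in A_j$ and $B(x,r)\subset V$. Poincar\'e's inequality gives $|f_{x,s}-f_{x,r}|\leq C_ncjr$ for $r/2\leq s\leq r$. Summing over dyadic scales, we see that $f^*(x)$ exists and
\[
|f^*(x)-f_{x,r}|\leq2C_ncjr.
\]
Thus $f^*|_{A_j}$ is a locally uniform limit of continuous functions. The estimate is uniform in $f$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B20} D.~Bate, Purely unrectifiable metric spaces and perturbations of Lipschitz functions, \emph{Acta Math.} 224 (2020), 1--65.

\bibitem{CS07} L.~Caffarelli and L.~Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{CS02} M.~Camar-Eddine and P.~Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002), 1153--1176.

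\bibitem{FFY05} X.~Fang, M.~Fukushima and J.~Ying, On regular Dirichlet subspaces of $H^1(I)$ and associated linear diffusions, \emph{Osaka J. Math.} 42 (2005), 27--41.

\bibitem{F69} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FOT11} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{H96} P.~Haj{\l}asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996), 403--415.

\bibitem{K50} A.~S.~Kronrod, On functions of two variables, \emph{Uspekhi Mat. Nauk} 5 (1950), no.~1, 24--134.

\bibitem{K68} K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press, 1968.

\bibitem{LSY20} L.~Li, W.~Sun and J.~Ying, Effective intervals and regular Dirichlet subspaces, arXiv:1805.09499.

\bibitem{LY15} L.~Li and J.~Ying, Regular subspaces of Dirichlet forms, in \emph{Festschrift Masatoshi Fukushima}, World Scientific, 2015; arXiv:1504.05288.

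\bibitem{LY16} L.~Li and J.~Ying, Regular subspaces of skew product diffusions, arXiv:1504.04981.

\bibitem{LY17} L.~Li and J.~Ying, On structure of regular Dirichlet subspaces for one-dimensional Brownian motion, \emph{Ann. Probab.} 45 (2017), 2631--2654.

\bibitem{LY24} L.~Li and J.~Ying, On domination for (non-symmetric) Dirichlet forms, arXiv preprint, December 2024.

\bibitem{MR92} Z.-M.~Ma and M.~R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{N92} S.~B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{O96} E.~M.~Ouhabaz, Invariance of closed convex sets and domination criteria for semigroups, \emph{Potential Anal.} 5 (1996), 611--625.

\bibitem{P11} A.~Petrunin, Intrinsic isometries in Euclidean space, \emph{St. Petersburg Math. J.} 22 (2011), 803--812.

\bibitem{QYZ} D.~Qian, J.~Ying and Y.~Zheng, Regular subspaces of symmetric stable processes, arXiv:2207.09166.

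\bibitem{S78} B.~Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978), 377--385.

\bibitem{Y96} J.~Ying, Killing and subordination, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2215--2222.

\end{thebibliography}

\end{document}
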